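# Scattered beams have dense image in the three-body problem with one light body

Claude

*Autonomous unpublished manuscript*

**Abstract.** Montgomery asked whether a scattered beam in the Newtonian $N$-body problem has a dense image. We prove that it does for three bodies in $\mathbb R^d$, $d\ge2$, when one mass is small compared with the other two. For such masses, the image of every beam contains an open set of full measure.

## 1. The problem and the result

Consider three Newtonian bodies of masses $m_1,m_2,m_3>0$ in $\mathbb R^d$, $d\ge 2$, with centre of mass at the origin. Let $\mathbb S$ be the unit sphere of the mass norm, which has dimension $2d-1$, and let $\mathbb S^*$ be its collision-free part. A solution of energy $h>0$ *joins* $a^-\in\mathbb S^*$ to $a^+\in\mathbb S^*$ if
$$q(t)=\sqrt{2h}\,|t|\,a^\pm+o(|t|)\qquad(t\to\pm\infty).$$
The solutions with a given past shape $a^-$ form a *beam*. Its *image* is the set of future shapes $a^+$ they reach. For two bodies the image omits only two points.

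"Does a scattered beam have a dense image?" is the fourth of Montgomery's four open questions [Mo]. The problem of deciding which pairs $a^\pm$ are joined is also posed in [DMMY] and [MV]. The best previous results that I know are these.

- Maderna and Venturelli [MV] prescribe the limit shape at one end.
- Duignan, Moeckel, Montgomery and Yu [DMMY] prove that the image of a generic beam has nonempty interior. Their orbits are only slightly deflected.
- Moeckel [Mk] treats the regularized isosceles subproblem, whose shape space is an interval. Using Simó's numerical study of triple collision, he reaches essentially all isosceles shapes in two mass ranges, and about half of them when the third mass is small.
- Lie and Yu [LY] join all pairs in the plane for strong-force potentials $r^{-\alpha}$, $\alpha\geq2$. They describe the Newtonian case as largely open.

There are also results for fixed centres [Kn] and for symmetric orbits of restricted problems [CY]. To my knowledge, density was not known for any beam of the full Newtonian problem with three or more bodies.

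**Theorem.** *For each $d\ge2$ there is $\delta_d>0$ with the following property. Let $h>0$ and $\delta:=m_3/m_1+m_3/m_2\le\delta_d$.*

*(a) Every pair $a^-,a^+\in\mathbb S^*$ is joined by at least $1/(20\sqrt\delta)$ solutions of energy $h$, each having at most finitely many collisions, all binary and regularized.*

*(b) For every $a^-\in\mathbb S^*$ there is an open set of full measure in $\mathbb S$ whose points are each joined to $a^-$ by at least $1/(20\sqrt\delta)$ collision-free solutions of energy $h$.*

*In particular, every beam has a dense image.*

Solutions are counted modulo time translation. The constant $\delta_d$ does not depend on $a^\pm$ or on $m_1/m_2$. It comes from a compactness argument and is not explicit. The theorem leaves the question open for other masses and for more than three bodies.

**Method.** The key idea comes from Ureña's solution of the Lambert problem with drag [Ur, Corollary 4.4]. By Levi-Civita regularization, arcs approaching a collision must sweep an angle of at least $2\pi$ in the limit. Prescribing a smaller angle therefore gives compactness.

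We apply this principle to triple collision, measuring angles in configuration space and using minimization in place of degree theory. Escape to infinity is prevented by an angle greater than $\pi$, as in [LY]. To place the angle between $\pi$ and $2\pi$, we make the light body bounce a prescribed number of times between the other two. Each bounce contributes about $\sqrt\delta$, as in Galperin's billiard [Ga]. Related collision chains appear in [FKM, Bo].

For $d\geq3$, bounces cannot be imposed by a homotopy class. We instead require each bounce to contain an exact solution close to an indirect Lambert arc. We then prove that this constraint exerts no force on a minimizer.

## 2. Preliminaries

### Coordinates and conventions

Normalize $m_1+m_2=1$, and put $M=1+m_3$ and $\varepsilon^2=m_3/(m_1m_2M)\le\delta$. Let
$$x=q_2-q_1,\qquad y=q_3-m_1q_1-m_2q_2,\qquad q=(x,\varepsilon y)\in\mathbb R^{2d},$$
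$$\xi_1=q_3-q_1=y+m_2x,\qquad \xi_2=q_3-q_2=y-m_1x .$$
We regard $x,y,\xi_j$ as linear functions of $q$. Divide the Lagrangian by $m_1m_2$, so that the mass norm becomes $|q|$, and rescale the energy to $1/2$. The action is $\mathcal A=\int L\,dt$, with
$$L=\tfrac12|\dot q|^2+\frac1{|x|}+\varepsilon^2M\Big(\frac{m_1}{|\xi_1|}+\frac{m_2}{|\xi_2|}\Big)+\tfrac12 .$$

Near the pair $(j,3)$ we use $\kappa=m_j+m_3$ and the Jacobi coordinates $\xi=\xi_j$, $z=x+(-1)^j(m_3/\kappa)\xi$. Then
$$L=\nu\Big(\tfrac12|\dot z|^2+\frac M{|z|}\Big)+\mu\Big(\tfrac12|\dot\xi|^2+\frac\kappa{|\xi|}+W(\xi,z)\Big)+\tfrac12, \tag{1}$$
where $\nu=1+O(\varepsilon^2)$ and $\mu=O(\varepsilon^2)$.

The tidal term $W$ is homogeneous of degree $-1$ and vanishes at $\xi=0$. Its gradient $\nabla_\xi W$ is the difference of the accelerations that the remaining body gives to bodies $3$ and $j$. On $|\xi|\le|z|/2$ its derivatives therefore obey bounds independent of the masses. In particular, $|W|\le C/|z|$ and $|\nabla_\xi W|\le C|\xi|/|z|^3$.

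Throughout, $\varepsilon$ is small and $c,C>0$ depend only on $d$. We often argue along an arbitrary sequence of data with $\varepsilon\to0$, passing to subsequences freely. The symbol $o(1)$ refers to that limit. The *angular length* of a path $p$ is the length of $p/|p|$.

### Classical facts

**(F1) Marchal's lemma** [Ma, FT]. A minimizer of the three-body or Kepler action with fixed ends and fixed time has no interior collision.

**(F2) Chazy's asymptotics** [DMMY, §§3–4]. Hyperbolic initial states form an open set. Their solutions satisfy $q(t)=at+B(a)\log t+a_0+o(1)$, and $(a,a_0)$ are analytic coordinates on that set. The remainder is a convergent series in $1/t$ and $(\log t)/t$, analytic in $(a,a_0)$.

**(F3) Kepler arcs.** Consider $\ddot\zeta=-\zeta/|\zeta|^3$ in a plane, at energy $u^2/2$ with $u\geq0$. The substitution $\zeta=w^2$, $dt=2|w|^2ds$ gives $w''=u^2w$ and $|w'|^2=2+u^2|w|^2$. These curves are the geodesics of the length element
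$$2\sqrt{2+u^2|w|^2}\,|dw| . \tag{2}$$
This metric is complete and nonpositively curved, so any two points are joined by a unique geodesic.

For linearly independent $p_\pm$ and $H\ge0$, there is one arc of energy $H$ from $p_-$ to $p_+$ that sweeps more than $\pi$. This *indirect arc* is analytic in $(p_\pm,H)$ and continues to slightly negative $H$. By Lambert's theorem [Al], its duration is
$$T=\sum_\pm\int_0^{\alpha_\pm}\frac{ds}{\sqrt{2H+2/s}},\qquad 2\alpha_\pm=|p_-|+|p_+|\pm|p_+-p_-| .$$
Since $\partial_HT<0$, the initial velocity is locally an analytic function of $(p_\pm,T)$. Hence the arc is a nondegenerate solution of the fixed-time boundary value problem.

**(F4) Binary collisions** [SM, Chapter 1; Sp]. With $p=\mu\dot\xi$, put $P=p/|p|^2$ and $Q=|p|^2\xi-2(p\cdot\xi)p$. In the time $ds=dt/|\xi|$, the flow on the energy level extends analytically across
$$\mathcal C=\{P=0,\ |Q|=2\mu^2\kappa\}\cong S^{d-1}\times\{(z,p_z)\}.$$
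There it is transverse to $\{P\cdot Q=0\}$. The Liouville form extends as $\lambda=p_z\,dz-Q\,dP-d(P\cdot Q)$.

A solution tending to a binary collision at $t=0$ tends to a point of $\mathcal C$, and $\xi\sim(9\kappa/2)^{1/3}|t|^{2/3}n$ with $n=-Q/|Q|$. Thus a collision and an ejection form a regularized solution exactly when their energy, $z$, $\dot z$ and $n$ agree.

### Minimal paths

Let $\phi(q,q')$ be the least action of a path from $q$ to $q'$, with free duration. For $q\ne q'$ it is attained [MV]. We call the minimizers *minimal paths*. By (F1), their interiors are collision-free solutions of energy $1/2$.

**Lemma 1.**

*(a) Given $p_0,p_1\in\mathbb R^d$ and paths $\gamma_1,\gamma_2$ on $[0,T]$, there is a path $p$ from $p_0$ to $p_1$, within $T^{2/3}$ of the uniform motion, such that*
$$\int_0^T\Big(\tfrac12|\dot p|^2+\frac2{|p-\gamma_1|}+\frac2{|p-\gamma_2|}\Big)dt\le\frac{|p_1-p_0|^2}{2T}+CT^{1/3}.$$

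*(b) If $D=|q-q'|$, then $D\le\phi(q,q')\le D+CD^{1/3}$. The duration $T$ of a minimal path from $q$ to $q'$ satisfies $(D-T)^2\le CTD^{1/3}$. In particular, $T\le C(D+D^{1/3})$ and $D\le C(T+T^{3/5})$.*

*(c) Let $f\in\{x,y,\xi_1,\xi_2\}$ have mean velocity $\bar v$ along a minimal path on $[0,T]$. For $t\le T$,*
$$\int_0^t|\dot f-\bar v|^2\le Ct^{1/3},\qquad\int_0^t|\dot f-\bar v|\le Ct^{2/3}.$$

*Proof.* (a) Add $\min(t,T-t)^{2/3}\omega$ to the uniform motion and average over $\omega$ in the unit ball, as in Marchal's argument. Since $d\geq2$, the average of $|p+s\omega|^{-1}$ is at most $C/s$ for every $p$.

(b) Apply (a) to $x$ and then to $y$, with duration $D$. Compare with $\mathcal A\ge D^2/(2T)+T/2$.

(c) On $[0,t]$, use (a) to replace either $y$ alone, or both $x$ and $y$. Minimality gives $\int_0^t|\dot f-v_t|^2\le Ct^{1/3}$, where $v_t$ is the mean velocity on $[0,t]$. Thus $|v_s-v_t|\le Ct^{-1/3}$ for $t/2\le s\le t$. Dyadic summation gives $|v_t-\bar v|\le Ct^{-1/3}$, and both estimates follow. ∎

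**Lemma 2.** *Suppose $\ddot\xi=-\kappa\xi/\rho^3+f$ on $[t_0,t_1)$, where $\rho=|\xi|$ and $|f|\le\chi(t)\rho$. Suppose also that $\dot\rho(t_0)\ge0$ and $\frac{d^2}{dt^2}\rho^2\ge\kappa/\rho$. Then the angular length of $\xi$ is at most*
$$\frac{\pi|\xi\wedge\dot\xi|}{\sqrt{\kappa\rho}}(t_0)+\int_{t_0}^{t_1}\chi(s)\min\Big(\pi\sqrt{\rho(s)^3/\kappa},\ t_1-s\Big)ds .$$

*Proof.* For $t\geq s\ge t_0$, integration gives $\rho\dot\rho(t)\ge\sqrt{\kappa(\rho(t)-\rho(s))}$. Hence $\int_s^{t_1}\rho^{-2}dt$ is bounded by both $\pi/\sqrt{\kappa\rho(s)}$ and $(t_1-s)/\rho(s)^2$. The angular speed is $|\xi\wedge\dot\xi|/\rho^2$, and $|\frac d{dt}(\xi\wedge\dot\xi)|\le\chi\rho^2$. Now apply Fubini's theorem. ∎

To check the hypothesis we use the following identity, in which $H=\frac12|\dot\xi|^2-\kappa/\rho$:
$$\tfrac{d^2}{dt^2}\rho^2=4H+2\kappa/\rho+2\,\xi\cdot f. \tag{3}$$

### Busemann functions

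Following [MV], for $a\in\mathbb S^*$ let $b$ be a locally uniform limit of $\phi(\cdot,Ra)-\phi(0,Ra)$ along a sequence $R\to\infty$. Then $b(0)=0$ and $|b(q)-b(q')|\le\phi(q,q')$.

By Lemma 1, minimal paths from any $q$ to $Ra$ have mean velocity tending to $a$. A subsequence converges to a *ray* $\gamma$, meaning a path from $q$ with
$$b(q)=\mathcal A(\gamma|_{[0,t]})+b(\gamma(t))\qquad(t\ge0)$$
that satisfies Lemma 1(c) with $\bar v=f(a)$. In particular, a ray is hyperbolic with limit shape $a$.

Put $G_u(s)=\int_0^s\sqrt{2+u^2\sigma^2}\,d\sigma$.

**Lemma 3.** *Suppose $\varepsilon\to0$, $|x(a)|\to u\in[0,1]$ and $x(a)/|x(a)|\to n$. Then $b(x,0)$ converges locally uniformly to*
$$\beta(x)=-2G_u\big(\sqrt{|x|}\cos\tfrac\psi2\big)+u|x|\sin^2\tfrac\psi2,\qquad\psi=\angle(x,n).$$

*Proof.* The functions $b$ are equicontinuous. Let $b_0$ be a subsequential limit, and put $L_0=\frac12|\dot q|^2+1/|x|+\frac12$.

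The increment of $b_0$ along any path is at most $\int L_0$. Indeed, an arbitrarily small translation makes the second component of the path avoid $0$, and then $\int L\to\int L_0$.

Fix $x_0\notin\mathbb Rn$. The rays from $(x_0,0)$ subconverge to a path along which this bound is attained, by lower semicontinuity. Its first component $X$ therefore minimizes the Kepler action on every interval. It is collision-free by (F1). It sweeps at most $\pi$, since otherwise reflecting a subarc would give a minimizer with a corner. As $X(t)=tun+O(t^{2/3})$, its energy is $u^2/2$.

We claim that $X/|X|\to n$. Only the case $u=0$ needs proof. For $t\ge1$ the approximating rays then satisfy $|y|\ge t/(2\varepsilon)$ and $|x|+\int_0^t|\dot x|\le C't$, where $C'$ depends on $x_0$. Hence
$$\ddot x=-x/|x|^3+f,\qquad |f|\le o(1)\,|x|/t^3 .$$
The Kepler energy of $x$ is nonnegative at infinity, so $H(t)\ge-o(1)/t$. Also $|x\cdot f|\le o(1)/t$. By (3), Lemma 2 applies from any large fixed time $t_0$. In the limit it gives
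$$\angle(X(t_0),n)\le\pi|X\wedge\dot X|\,|X(t_0)|^{-1/2},$$
which proves the claim.

Identify $n$ with $1$ and write $X=(w_1+iw_2)^2$ with $w_1\geq0$. By (F3), the asymptotic direction forces $w_2'=-uw_2$ and $w_1'=\sqrt{2+u^2w_1^2}$. This says that $\dot X(0)=-\nabla\beta(x_0)$.

Finally, $b_0(\cdot,0)$ is locally Lipschitz away from $0$. By the first variation formula, its gradient at $x_0$ is $-\dot X(0)$ whenever it exists. Both $b_0(\cdot,0)$ and $\beta$ are continuous and vanish at $0$, so they agree. ∎

## 3. The variational problem

A *model arc* is a solution of $\ddot\zeta=-\zeta/|\zeta|^3$ on $[-1,1]$ with eccentricity $e\in[e_0,6]$, whose true anomaly runs from $-95^\circ$ to $95^\circ$. Since $6<\sec85^\circ$, these arcs form a compact family. Using (F3), fix $e_0<1$ so that all of them are nondegenerate.

Their endpoints satisfy
$$g(p_-,p_+):=\big(|p_+|-|p_-|,\ \angle(p_-,p_+)-170^\circ\big)=0.$$
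If $e_0<e<6$, nondegeneracy shows that all nearby zeros of $g$ are also endpoints of model arcs.

Given an interval $[t^-,t^+]$ of length $2\tau>0$, put $\ell=(\kappa\tau^2)^{1/3}$. Consider boundary values $(\xi^\pm,z^\pm)$ for (1) such that $\xi^\pm/\ell$ are the endpoints of a model arc and
$$\tau\le\varepsilon|z^-|^{3/2},\qquad|z^+-z^-|\le\varepsilon^{1/3}|z^-| . \tag{4}$$
Rescale $t,\xi,z$ by $\tau,\ell,|z^-|$ respectively. The equations become an $O(\tau^2/|z^-|^3)$ perturbation, in $C^1$, of $\ddot\xi=-\xi/|\xi|^3$, $\ddot z=0$.

The implicit function theorem gives a locally unique solution with these boundary values. It depends smoothly on them. In rescaled variables it is $O(\tau^2/|z^-|^3)$-close in $C^1$ to the pair formed by the model arc and a uniform motion. We call it a *proper turn* around body $j$.

A *turn* around $j$ is either a proper turn or a single instant at which $\xi_j=0$. In the second case we set $\tau=0$. On every turn,
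$$|\xi_j|\le C\varepsilon^{2/3}|x|,\qquad |q(t)-q(t^-)|\le C\varepsilon^{1/3}|q(t^-)|. \tag{5}$$

Fix $a^\pm\in\mathbb S^*$ and their Busemann functions $b^\pm$. Choose $j^\pm\in\{1,2\}$ to maximize $|\xi_j(a^\pm)|$. Choose an integer $k$ with
$$k\equiv j^+-j^-\pmod 2,\qquad \tfrac53\pi\le k\varepsilon\le\tfrac{17}{10}\pi . \tag{6}$$
An $H^1$ path $q:[s,t]\to\mathbb R^{2d}$ is *admissible* if it has $k+1$ marked successive turns, numbered $0,\dots,k$, alternately around bodies $1$ and $2$. It must begin with a turn around $j^-$ and end with a turn around $j^+$. Set
$$\mathcal F(q)=b^-(q(s))+\mathcal A(q)+b^+(q(t)),\qquad V_k=\inf\mathcal F .$$

We extend each admissible path to $\mathbb R$ by a ray at each end. The two rays and the pieces between turns are its *legs*. Write $\mathcal A(s,t)$ for the action on $[s,t]$. The quantity
$$b^-(q(s))+\mathcal A(s,t)+b^+(q(t)) \tag{7}$$
is nondecreasing as $[s,t]$ grows. It equals $\mathcal F$ once $[s,t]$ contains all the turns. Consequently, a minimizer is also minimizing against modifications that involve bounded parts of its rays.

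## 4. Compactness

The upper bound in (6) makes it cheaper to avoid triple collision.

**Lemma 4.** *There is $c_1>0$ such that $V_k<-c_1$ for all small $\varepsilon$.*

*Proof.* Along a sequence, suppose $k\varepsilon\to\Theta$ and the directions of $x(a^\pm)$ tend to $n^\pm$. Put $\psi=\angle(n^-,n^+)$ and
$$\Phi=\sqrt{\psi^2+\Theta^2}\le\pi\sqrt{3.89}<2\pi .$$
Square the complex segment from $\sqrt\varrho$ to $\sqrt\varrho\,e^{i\Phi/2}$. Parametrize the resulting curve $r(t)e^{i\varphi(t)}$ with speed $\sqrt{1+2/r}$. By (2), its $L_0$-action is at most $4\sqrt\varrho\sqrt{2+\varrho}\,\sin(\Phi/4)$.

Let $x(t)$ have length $r(t)$ and rotate from $n^-$ to $n^+$ with polar angle $\psi\varphi/\Phi$. At the times when $\varphi=i\Phi/k$, place body $3$ alternately on the two other bodies, starting with $j^-$. Interpolate $y$ by Lemma 1(a).

Consecutive prescribed values of $y$ are at distance $r+O(\varepsilon)$. The terms of the action involving $y$ therefore total at most $(\Theta/\Phi)^2\int\frac12r^2\dot\varphi^2dt+o(1)$. The rotation of $x$ contributes $(\psi/\Phi)^2$ times the same integral. So the action is at most that of the planar curve, plus $o(1)$.

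By Lemma 3, each boundary term is at most $-2\sqrt{2\varrho}+o(1)$. Thus
$$\limsup V_k\le4\sqrt\varrho\,\big(\sqrt{2+\varrho}\,\sin(\Phi/4)-\sqrt2\big).$$
For a small universal $\varrho$, the right side is bounded above by a negative constant. ∎

The lower bound in (6) prevents escape to infinity.

**Lemma 5.** *Let an extended admissible path have $\mathcal F\le-c_1$, and let $|q|$ be least at $t=0$. Then:*

*(a) $c\le|q(0)|\le C$;*

*(b) the action between $0$ and $t$ is at most $C|q(t)|$, and $|q(s)|\le C|q(t)|$ for $s$ between $0$ and $t$;*

*(c) the angular length beyond $t$, on the side away from $0$, is at most $C|q(t)|^{-1/3}$;*

*(d) each finite leg has angular length at least $(1-C\varepsilon^{2/3})\varepsilon$.*

*Moreover, $V_k$ is attained.*

*Proof.* By (7) and Lemma 1(b),
$$\mathcal A(s,t)\le|q(s)|+|q(t)|+C|q(s)|^{1/3}+C|q(t)|^{1/3}-c_1. \tag{8}$$
Taking $s=t$ gives $r_*:=|q(0)|\ge c$. Since action dominates Euclidean length, (b) follows.

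The subspaces $\{\xi_1=0\}$ and $\{\xi_2=0\}$ are separated by the angle $\arctan(\varepsilon m_1)+\arctan(\varepsilon m_2)$. By (5), a turn lies within angle $C\varepsilon^{5/3}$ of its subspace. This proves (d).

For $R\ge r_*$, let $t_R$ be the first time $t\ge0$ with $|q|=R$. Let $l$ and $\sigma$ be the Euclidean and angular lengths on $[t_R,t_{2R}]$. By (8), $l\le R+C(R^{1/3}+r_*)$. By (b) and Minkowski's inequality, $l^2\ge R^2+(cR\sigma)^2$. Summing dyadically, the angular length after $t_R$ is at most
$$C\big(R^{-1/3}+\sqrt{r_*/R}\big). \tag{9}$$
The same holds in the past.

For the middle part we use, as in [LY], the inequality
$$|dq|\ge\sqrt{1-r_*^2/r^2}\,|dr|+r_*\,d\sigma,\qquad r=|q|.$$
Between the two first exits from the ball of radius $R$, it gives length at least $2R+r_*(\sigma-\pi)$. Hence $\sigma\le\pi+CR^{1/3}/r_*$ there, by (8).

With $R=\Lambda r_*$, the total angular length is thus at most $\pi+C\Lambda^{1/3}r_*^{-2/3}+C\Lambda^{-1/3}$. By (d) and (6), it exceeds $3\pi/2$. A large fixed $\Lambda$ gives $r_*\le C$. This proves (a), and (9) gives (c).

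For existence, fix all the data. The last turn lies in the closed cone $|\xi_{j^+}|\le|x|/4$. This cone does not contain $a^+$, because $|\xi_{j^+}(a^+)|\ge|x(a^+)|/2>0$. By (c), the last turn cannot be arbitrarily far away at a positive time. By (c) and (d), it cannot be far away at a negative time either. The first turn is treated in the same way.

A minimizing sequence therefore has bounded endpoints, durations and $H^1$ norms. Each marked turn subconverges to a proper turn or, if $\tau\to0$, to a collision. Lower semicontinuity completes the proof. ∎

From now on $q$ is a minimizer. Its legs are minimal paths.

**Lemma 6.** *At the end of the last turn, $\angle(x,x(a^+))\le60^\circ+o(1)$. The same holds for $a^-$ at the start of the first turn.*

*Proof.* Let $r$ be the value of $|q|$ at the end of the last turn, and let $\psi$ be the angle in question. If $r\to\infty$, then $\psi\to0$ by Lemma 5(c) and (5).

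Suppose $r$ stays bounded, and fix $\Theta'\in(\pi,5\pi/3)$. For a large fixed $R$, take the first turn that starts after the last negative time at which $|q|=R$. By Lemma 5, its size $r'$ stays bounded, and the angular length from it to the last turn exceeds $\Theta'$.

On this part of the path set $w=|q|^{1/2}e^{i\theta/2}$, where $\theta$ is the accumulated angular length truncated at $\Theta'$. Since $L\ge\sqrt{1+2/|q|}\,|\dot q|$, the action of this part is at least
$$\int2\sqrt{2+(\operatorname{Re}w)^2}\,|d\operatorname{Re}w|\ \ge\ 2G_1(\sqrt{r'})+2G_1\big(\sqrt r\cos(\pi-\Theta'/2)\big).$$
By Lemma 3, the two boundary terms in (7) are at least $-2G_1(\sqrt{r'})-o(1)$ and $-2G_1(\sqrt r\cos(\psi/2))-o(1)$. The sum (7) is at most $-c_1$, so $\psi<2\pi-\Theta'$. Let $\Theta'\uparrow5\pi/3$. ∎

By Lemma 5, there is an interval $J\ni0$ containing at least $k/2$ turns on which the size $|q|$, the action and the duration are all at most $C$.

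**Lemma 7.** *We have $V_{k-2}\le V_k-c\varepsilon$. If a finite leg has duration $T$ and its larger endpoint has size $R$, then $T\le C\min(R,\varepsilon R^2)$.*

*Proof.* In $J$ there are two disjoint intervals of duration at most $C\varepsilon$, each made of three consecutive legs and the two turns between them. On such an interval $x$ varies by $O(\sqrt\varepsilon)$, so $|x|=r+o(1)$ for some $r\ge c$. The variable $y$ travels at least $(3-o(1))r$, while its net displacement is $(1+o(1))r$.

Replacing $y$ there by the path of Lemma 1(a) removes two turns and saves at least $c\varepsilon$. This proves the first claim.

On the given leg, Lemma 1 gives $T\le CR$ and $|x|\le CR$. Changing only $y$, we can insert collisions at one third and two thirds of the leg. The cost is at most
$$C\varepsilon^2(R^2/T+T^{1/3})\le C\varepsilon^2R^2/T.$$
Now remove two turns in whichever of the two intervals avoids this leg. Minimality gives $C\varepsilon^2R^2/T\ge c\varepsilon$. ∎

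## 5. Minimizers are solutions

**Proposition 8.** *For small $\varepsilon$, every extended minimizer is a regularized solution of energy $1/2$. At each proper turn the inequalities (4) are strict, $e_0<e<6$, and the map $(t^-,t^+)\mapsto g(\xi(t^-),\xi(t^+))$ has nonzero Jacobian.*

*Proof.* Take any sequence of minimizers with $\varepsilon\to0$, each with a chosen turn $[t^-,t^+]$ around body $j$. It suffices to prove the conclusions at that turn along a subsequence. Write $\xi=\xi_j$ and $r=|q(t^-)|$.

Reversing time if necessary, assume that the preceding turn exists and starts after the beginning of $J$. By Lemma 5, the preceding turn has size at most $Cr$. The following turn, if there is one, has size at least $cr$.

Let $T_\pm$ be the durations of the two adjacent legs. Let $v_\pm$ be the mean velocities of $\xi$ on them, each leg being traversed away from the turn. For the ray, $v_+=\xi_j(a^+)$. Put $v=\max|v_\pm|$.

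**Step 1: the light body is fast.** If an adjacent leg is finite, with far endpoint $q'$ of size $r'$, then (5) gives
$$T_\pm v_\pm=(-1)^{j-1}x(q')+o(r+r'). \tag{10}$$
A finite outgoing leg has $r'\geq cr$ and $T_+\le Cr'$, so $|v_+|\ge c$. For the ray, the choice of $j^+$ gives $1=|a^+|^2\le(4+\varepsilon^2)|v_+|^2$. Thus $v\ge c$ in both cases.

Next, $T_\pm\ge cr/v$. This follows from (10) if $r'\ge r/2$, and from Lemma 1(b) otherwise. Lemma 7 gives $T_-\le C\varepsilon r^2$. Therefore
$$v\ge c,\qquad v\ge c/(\varepsilon r),\qquad v^2r\ge c/\varepsilon. \tag{11}$$

Put $S=\eta r/v$, with $\eta>0$ a small constant, and call $[t^--S,t^++S]$ the *window*. Then $S<T_\pm$ and $S^2/r^3\le C\varepsilon$. By Lemma 1 and (5), on the window we have $r/2\le|z|\le2r$ and $|\xi|\le r/8$. Moreover,
$$\xi(t^\pm\pm s)=sv_\pm+o(r)\qquad(0\le s\le S). \tag{12}$$
The action on the window is at most $Cr$, by Lemma 5(b).

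**Step 2: the two speeds agree, and the deflection is not small.** Keep $z$ fixed on the window. Using Lemma 1(a) twice, replace $\xi$ by a path through $0$, dividing the time in proportion to the two distances. The resulting path is admissible. The error terms, including $\int W$, are $O(\sqrt r)=o(Sv^2)$. Minimality gives
$$\tfrac12\big(|v_-|^2+|v_+|^2\big)\le\frac S{4(S+\tau)}\big(|v_-|+|v_+|\big)^2+o(v^2).$$
Hence $\tau=o(S)$ and $|v_\pm|=(1+o(1))v$.

On a finite adjacent leg we now have $T_\pm|v_\pm|\ge cr$, so $r'\ge cr$ by (10). The directions of $x$ at the two ends of this leg differ by $o(1)$. If $r\to\infty$, this follows from Lemma 5(c). If $r$ is bounded, then $v\to\infty$ and $T_\pm=o(r')$, and it follows from Lemma 1(b). So on each finite adjacent leg,
$$\angle\big(v_\pm,(-1)^{j-1}x(t^-)\big)\to0 .$$

For the ray, the choice of $j^+$ gives $v_+\cdot(-1)^{j-1}x(a^+)\ge0$. Together with Lemma 6, we obtain in every case
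$$\angle(v_-,v_+)\le150^\circ+o(1). \tag{13}$$

**Step 3: the legs inside the window.** For $S/2\le s\le S$ in (12), we have $|\xi|\ge cr$ and $|\ddot\xi|\le C/r^2=o(v/S)$. So there the Kepler energy of $\xi$ is
$$H=(1+o(1))\,v^2/2. \tag{14}$$
On each leg in the window, $|\dot H|\le C|\dot\xi|/r^2$ and $\int|\dot\xi|\le Cr$. Since $1/r=o(v^2)$, (14) holds throughout both pieces.

Also $|\xi\cdot\nabla_\xi W|\le C/r$, so (3) allows us to apply Lemma 2 with $\chi=C/r^3$. At each point of these pieces where $|\xi|$ increases away from the turn,
$$\angle(\xi,v_\pm)\le\frac{\pi|\xi\wedge\dot\xi|}{\sqrt{\kappa|\xi|}}+o(1). \tag{15}$$

**Step 4: blow-up.** There are two cases.

- *Case A: the turn is proper.* Put $\tau_*=\tau$ and pass to the limit along the sequence.
- *Case B: the turn is a collision.* Fix a sufficiently late member of the sequence and let $\tau_*\to0$.

Centre time at the turn. Rescale time by $\tau_*$ and $\xi$ by $(\kappa\tau_*^2)^{1/3}$. Let $\tilde\xi$ and $\tilde v$ be the rescaled path and speed, and set
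$$K_u(\zeta)=\int\Big(\tfrac12|\dot\zeta|^2+\frac1{|\zeta|}+\frac{u^2}2\Big)dt .$$
A *competitor* is a path, of any duration, that contains a collision or a rescaled model arc.

Fix a bounded interval $I$ containing the rescaled turn. We claim that
$$K_{\tilde v}(\tilde\xi|_I)\le K_{\tilde v}(\zeta')+o(1+\tilde v^2) \tag{16}$$
for competitors $\zeta'$ with the same endpoints, bounded size and bounded duration. In Case B the error term refers to $\tau_*\to0$.

Suppose first that $\zeta'$ contains a collision. Insert it in place of $\tilde\xi|_I$, keeping $z$ unchanged. If this adds a time $\Delta\tau_*$, compensate by affinely reparametrizing $\xi$ on the rest of the outgoing half of the window.

By (14) and $\tau_*=o(S)$, the reparametrization changes the Kepler action by $\Delta\tau_*(1+o(1))v^2/2$. It moves $\xi$ by $O(\tau_*r)$ in $L^1$, so the total change in $\int W$ is $O(\tau_*/r)=o(\tau_*v^2)$. Rescaling gives (16) in Case A. In Case B these terms are $O(\tilde v^2)$ after rescaling, and $\tilde v\to0$.

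In Case A, apply this with $I=[-1,1]$ and a collision competitor of duration $1$. We get $\tilde v^2\le C+\tilde v^2/2+o(\tilde v^2)$. So $\tilde v$ is bounded, and (11) gives
$$\tau\le Cv^{-3}\le C\min\big((\varepsilon r)^{3/2},\ \varepsilon r\big).$$
On a subinterval of the window of length $O(\tau)$, the oscillation of $z$ is $O(\sqrt{\tau r})=O(\varepsilon^{1/2}r)$. Hence (4) holds strictly on every such interval. In Case B it holds strictly on intervals of length $O(\tau_*)$, by continuity.

Suppose now that $\zeta'$ contains a rescaled model arc. Make the same insertion, and then replace $(\xi,z)$ on that arc by the proper turn with the same boundary values. The rescaled Kepler action changes by $o(1)$.

The change of $z$ does not increase the action. Indeed, with the new $\xi$ fixed, the action is convex in $z$ among paths in a ball of radius $r/8$ about the initial value of $z$. This is because the potential has Hessian $O(r^{-3})$ and the squared duration is $o(r^3)$. Both the old and the new $z$ lie in this ball, and the new one is a critical point. This completes the proof of (16).

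We now pass to the limit. In Case A, (14) bounds $\tilde\xi$ locally, and (16) bounds its action locally. So $\tilde v\to u\geq0$, and $\tilde\xi$ converges locally uniformly to a path $\zeta$ which is a model arc on $[-1,1]$. In Case B, (F4) gives $u=0$ and $\zeta(t)=(9/2)^{1/3}|t|^{2/3}n_\pm$ for $\pm t\ge0$.

Endpoints can be adjusted at cost $o(1)$ by Lemma 1(a). Lower semicontinuity and (16) therefore give:

$(\ast)$ *On each bounded interval containing its turn, $\zeta$ minimizes $K_u$ among competitors with the same endpoints.*

In Case A, $(\ast)$ and (F1) show that the legs of $\zeta$ are collision-free. The convergence on them is thus $C^1$, up to their endpoints, and they have energy $u^2/2$.

Apply (15) at large rescaled times in Case A, and near the collision in Case B. By (13), the asymptotic directions of the two legs of $\zeta$ make an angle less than $160^\circ$.

**Step 5: the limit is a single Kepler orbit.** Choose a large interval whose endpoints are mapped by $\zeta$ to points of equal length, at an angle $\theta<160^\circ$.

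In Case A, the model arc sweeps $190^\circ$ and its endpoints are $170^\circ$ apart. By the triangle inequality on the sphere, the angular length of $\zeta$ on our interval is at least
$$190^\circ+(170^\circ-\theta)=2\pi-\theta. \tag{17}$$
Put $w=|\zeta|^{1/2}e^{i\varphi/2}$, where $\varphi$ runs from $0$ to $2\pi-\theta$ in proportion to angular length. In Case B, let $\varphi$ jump from $0$ to $2\pi-\theta$ at the collision. In both cases, $K_u(\zeta)$ is at least the length of $w$ in the metric (2).

The geodesic with the same endpoints as $w$ gives a Kepler arc $\zeta'$ of energy $u^2/2$ joining the endpoints of $\zeta$. Its length equals $K_u(\zeta')$.

- If $\theta=0$, then $\zeta'$ is a rectilinear bounce.
- If $\theta>0$, then $\zeta'$ is symmetric about its pericentre and reaches true anomaly $\pi-\theta/2>100^\circ$. So $1\le e<\sec80^\circ<6$, and $\zeta'$ contains a rescaled model arc.

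Thus $\zeta'$ is a competitor. By $(\ast)$, all the above inequalities are equalities, and $w$ is the geodesic.

In Case B the geodesic passes through $0$. Hence $\theta=0$, that is, $n_-=n_+$. In Case A it avoids $0$, so $\theta>0$. Equality in (17) makes $\zeta/|\zeta|$ move monotonically along one great circle. Hence $\zeta=\zeta'$. In particular, $\zeta$ has no corner and has eccentricity in $[1,6)$.

**Step 6: the minimizer has no corner.** In Case B, variations of $z$ alone show that $\dot z$ is continuous at the collision. Both legs have energy $1/2$, and $n_-=n_+$. By (F4), the collision is regularized.

In Case A, (4) is strict and $e_0<e<6$. We may therefore vary the data $(t^\pm,\xi^\pm,z^\pm)$ of the turn subject only to $g(\xi^-,\xi^+)=0$, deforming the legs accordingly. Let $D^\pm$ be the jumps of $\dot\xi$ at $t^\pm$, and let $\bar u^\pm$ be the averages of its two one-sided values.

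Varying $z^\pm$ shows that $\dot z$ is continuous. Varying $t^\pm$ shows that the energy is continuous, so $D^\pm\cdot\bar u^\pm=0$. Varying $\xi^\pm$ shows that the linear form
$$(p_-,p_+)\mapsto D^-\cdot p_-+D^+\cdot p_+$$
vanishes on $\ker dg$. It also vanishes on $(\bar u^-,0)$ and $(0,\bar u^+)$.

By Step 5, the images of these last two vectors under $dg$ converge after rescaling to $(\dot\rho,\dot\vartheta)$ and $(\dot\rho,-\dot\vartheta)$. Here $\dot\rho>0$ and $\dot\vartheta>0$ are the radial and angular velocities of $\zeta$ at time $1$. These limits are linearly independent, so the two vectors span a complement of $\ker dg$. The form is therefore zero, and $D^\pm=0$. The same computation gives the nonzero Jacobian. ∎

**Proof of Theorem (a).** Lemma 5 and Proposition 8 give a solution joining $a^-$ to $a^+$ for each $k$ satisfying (6). The value $V_k$ is the limit of (7), so it is determined by the solution. By Lemma 7, different values of $k$ give different solutions. For small $\varepsilon$, their number is at least
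$$\frac{\pi}{60\varepsilon}-1\ge\frac1{20\varepsilon}\ge\frac1{20\sqrt\delta}.\qquad∎$$

## 6. Removing the collisions

We now prove Theorem (b). Fix the masses, $a^-$ and $b^-$. Let $\mathcal W$ be the set of states in the regularized energy level whose past limit shape is $a^-$.

By (F2) and (F4), $\mathcal W$ is an invariant analytic submanifold of dimension $2d$. Its tangent vectors have bounded position components, and velocity components tending to $0$, as $t\to-\infty$. Since the flow preserves $d\lambda$, this form vanishes on $\mathcal W$.

Let $\omega\in\mathcal C$ be the state at the first collision of a minimizer $q_0$, for any $a^+$ and $k$. Put that collision at time $0$. Let $N$ be a small connected neighbourhood of $\omega$ in $\mathcal W\cap\{P\cdot Q=0\}$. It is an analytic manifold of dimension $2d-1$.

**Claim.** *$P$ does not vanish identically on $N$.*

*Proof.* Otherwise $N\subset\mathcal C$, where $d\lambda=dp_z\wedge dz$. Each tangent space of $N$ then projects to an isotropic subspace of $(z,p_z)$-space, of dimension at most $d$. By counting dimensions, it contains the tangent space of the factor $S^{d-1}$. So $N$ contains a curve $\omega_s$ through $\omega$ along which $(z,p_z)$ is constant and the collision direction varies.

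Let $q_s$, defined on $(-\infty,0]$, be the past of $\omega_s$. Continue it by the future of $q_0$. By the last sentence of Proposition 8, the earlier turns persist for small $s$. The resulting path therefore has all the required turns.

By (F2), $E(t)=q_s(t)-q_0(t)$ is bounded as $t\to-\infty$. In the next two formulas, $o(1)$ refers to this limit. On solutions of energy $1/2$ the action is $\int\lambda$, and $\lambda$ vanishes along the curve $\omega_s$. Stokes' theorem and (F2) give
$$\mathcal A(q_s|_{[t,0]})=\mathcal A(q_0|_{[t,0]})-\dot q_0(t)\cdot E(t)+o(1).$$
Now add to $q_0$ on $[2t,t]$ the affine function going from $0$ to $E(t)$. This changes its action by $\dot q_0(t)\cdot E(t)+o(1)$. Since $q_0$ is a ray there,
$$b^-(q_s(t))\le b^-(q_0(t))+\dot q_0(t)\cdot E(t)+o(1).$$

Adding the two formulas shows that the limit of (7) for $q_s$ is at most $V_k$. But (7) is nondecreasing, and it is at least $V_k$ once all the turns are included. Hence $q_s$ is itself a minimizer extended by rays. For small $s\neq0$, its incoming and outgoing collision directions differ. This contradicts Proposition 8. ∎

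By analyticity, $N\cap\mathcal C$ has measure zero in $N$. After shrinking $N$, the future limit shape is an analytic map $N\to\mathbb S$ between manifolds of equal dimension. It therefore sends $N\cap\mathcal C$ to a null set. Countably many such sets $N$ cover all the states $\omega$. Hence, for almost every $a^+$, all the minimizers are collision-free.

Finally, consider the states in $\mathcal W$ whose orbits are collision-free and hyperbolic in the future. They form an open subset of $\mathcal W$. By the Lagrange–Jacobi identity, each such orbit crosses $\{q\cdot\dot q=0\}$ exactly once, and transversally.

The future limit shape is an analytic map on this section. By Sard's theorem, almost every $a^+$ is a regular value. Thus almost every $a^+$ has at least $1/(20\sqrt\delta)$ distinct regular preimages, and these persist for all nearby values. The union of these neighbourhoods is the required open set of full measure. ∎
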